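\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}

\title{Stationary Polygons: Logarithmic Capacity, Conformal Radius,\\
Symmetric Combs, and a Serrin-Type Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we show that a convex polygon, with any number of sides, which is a critical point of logarithmic capacity at fixed area must be regular. Solynin and Zalgaller had identified the regular polygon as the global minimizer, and Fragal\`a and Velichkov had classified the critical triangles. The proof maps the exterior of the polygon to a comb with one strip for each vertex. The critical point equations turn into a variational inequality for a positive quadratic form, together with the equality of one derivative across all strips. We then compare each strip with a cyclically symmetric comb. As a consequence we obtain the same classification for the conformal radius.
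\end{abstract}

\section{Introduction}

P\'olya and Szeg\H{o} conjectured that the regular $n$-gon has the least logarithmic capacity among $n$-gons of given area, and they proved it for $n=3,4$ \cite{PS}. In 2004, Solynin and Zalgaller proved it for all $n$ \cite{SZ}. Their theorem leaves open whether there are other local minima, or saddle points.

For smooth domains, critical shapes solve an overdetermined boundary value problem of the kind studied by Serrin \cite{Serrin}. For polygons only finitely many moments of the overdetermined condition survive. Let $P$ be a closed convex polygon with exterior angles in $(0,\pi)$. Let $u$ be the Green function of its complement, so that $u=\log|x|+O(1)$ at infinity and $u=0$ on $P$.

\begin{defn}
The polygon $P$ is \emph{stationary} if there is a constant $c>0$ such that
\begin{equation}\label{stat}
\int_F\left(|\nabla u|^2-c\right)\varphi\,ds=0
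\end{equation}
for every side $F$ and every affine function $\varphi$ on $F$. It is \emph{balanced} if \eqref{stat} holds on every side for $\varphi=1$.
\end{defn}

By Hadamard's formula, stationarity says that $P$ is a critical point of capacity at fixed area, as a function of the vertices. Regular polygons are stationary by symmetry.

Fragal\`a and Velichkov \cite{FV} studied such polygonal Serrin problems, both interior and exterior, and showed that a stationary triangle is equilateral. Bonacini, Cristoforetti and Topaloglu treated triangles and quadrilaterals for Riesz energies \cite{BCT}. Very recently, the interior problem for torsional rigidity was solved for convex polygons in \cite{Tor}. To our knowledge, the exterior problem has been open for every $n\ge5$. We solve it for convex polygons.

\begin{thm}\label{main}
Every stationary convex polygon is regular.
\end{thm}

The theorem has a counterpart for the conformal radius.

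\begin{cor}\label{radius}
Let $P$ be a convex polygon. Suppose that \eqref{stat} holds with $u$ replaced by the Green function of the interior of $P$ with pole $x_0$. Then $P$ is regular and $x_0$ is its center.
\end{cor}

In Section \ref{sec:reflect} we adapt the reflection argument of \cite{FV} to exclude interior angles below $\pi/3$. In Section \ref{sec:comb} we pass to the classical hodograph domain, which is a comb, and we construct a symmetric comb for every real angle. In Section \ref{sec:energy} we attach a quadratic form to each strip and express stationarity through its variations.

Section \ref{sec:compare} contains the main estimate, which compares one strip with the symmetric comb of a threshold angle. The word ``balanced'', and the idea of separating the angles by a threshold, come from \cite{Tor}; we use no result of that paper. Theorem \ref{main} and Corollary \ref{radius} are proved in Section \ref{sec:proof}. Explicit bounds for the symmetric comb are derived in the Appendix.

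\section{Motivation: A Reflection and a Bound on the Angles}\label{sec:reflect}

Reflection in a line rarely applies to a polygon with many sides. It does apply at a sharp vertex, and this tells us which angles the rest of the proof has to handle.

\begin{prop}\label{angles}
All exterior angles of a stationary convex polygon are at most $2\pi/3$.
\end{prop}

\begin{proof}
Suppose that the interior angle $\phi$ at a vertex $v$ is less than $\pi/3$. Let $F,F'$ be the sides at $v$, with $|F|\le|F'|$. Let $H$ be the open half-plane containing $v$ and bounded by the perpendicular bisector of $F$. Since $|F'|\cos\phi>|F|/2$, the side $F'$ crosses the bisector obliquely. Thus $P$ is not symmetric about the bisector, and $P\cap\overline H$ is a right triangle. The mirror image of this triangle has its vertices in $P$, so it lies in $P$.

Let $u^*$ be the mirror image of $u$. The function $u-u^*$ is bounded and superharmonic in the connected set $H\setminus P$, and it vanishes on the boundary. It is not identically zero, since $P$ is not symmetric. Hence it is positive. Hopf's lemma gives $|\nabla u|>|\nabla u^*|$ on the open half of $F$ next to $v$. This contradicts \eqref{stat} when $\varphi$ is the signed distance from the midpoint of $F$.
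\end{proof}

\section{Stationarity on the Comb}\label{sec:comb}

\subsection{The Comb of a Polygon}

Rescale $P$ so that $c=1$, and let $\alpha_j=\pi\beta_j$ be its exterior angles. The exterior Schwarz--Christoffel map \cite{DT} satisfies $f'(z)=C\prod_j(1-e^{i\theta_j}/z)^{\beta_j}$ on $|z|>1$, with $C>0$ and $\sum\beta_j=2$. Put $z=e^w$ with $w=\tau+i\theta$, and define
\begin{equation}\label{Z}
Z(w)=t+i\nu=\log\big(zf'(z)\big)=\log C+w+\sum_j\beta_j\log\left(1-e^{i\theta_j-w}\right).
\end{equation}
We have $\operatorname{Re}Z'=\sum_j\frac{\beta_j}2\operatorname{Re}\frac{z+e^{i\theta_j}}{z-e^{i\theta_j}}>0$, so $Z$ is univalent on $\tau>0$.

On the boundary interval $I_j=(\theta_j,\theta_{j+1})$, the function $\nu$ equals the angle $\nu_j$ of the outer normal to the corresponding side. The function $t$ is strictly concave there and tends to $-\infty$ at both ends. Let $T_j$ be its maximum. The image of $Z$ is the \emph{comb} obtained by removing the slits $\{t\le T_j,\ \nu=\nu_j\}$, $j\in\mathbb Z$, from the plane. The strip $\nu_{j-1}<\nu<\nu_j$ has width $\alpha_j$.

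On $I_j$ we have $ds=e^td\theta$ and $|\nabla u|=e^{-t}$. The conditions \eqref{stat} therefore become
\begin{equation}\label{two}
\int_{I_j}\sinh t(\theta)\,d\theta=0,\qquad
\iint_{\theta',\theta\in I_j,\ \theta'<\theta}\sinh\big(t(\theta')-t(\theta)\big)\,d\theta'd\theta=0 .
\end{equation}
The first equation is balance, and it forces $T_j>0$. To get the second, take $\varphi$ to be arc length and observe that, by the first, the corresponding double integral of $\cosh$ is half the squared length of the side.

From now on we regard $\tau$ as a function of $(t,\nu)$, extended by zero to the slits. It is continuous, nonnegative, and harmonic in every strip. We have $\tau=t-\log C+O(e^{-t})$ as $t\to\infty$, and $\tau=O(e^{\pi t/\alpha_j})$ as $t\to-\infty$ in the $j$th strip. Both estimates can be differentiated. At the tips of the slits, $\nabla\tau$ has inverse square root singularities. The traces $\tau_j(t)=\tau(t,\nu_j)$ vanish exactly for $t\le T_j$.

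\subsection{The Symmetric Comb}

For any real $\alpha=\pi\beta\in(0,\pi)$, the map
\[
Z(w)=t_0+\beta\log\big(2\cosh(w/\beta)\big)
\]
produces a comb with equal slits at spacing $\alpha$. The mean of $(2\cos x)^s$ over $|x|<\pi/2$ is $\Gamma(1+s)/\Gamma(1+s/2)^2$. Hence the slits satisfy the first equation in \eqref{two} when
\begin{equation}\label{t0}
t_0=\frac12\log\frac{\Gamma(1-\beta)\Gamma(1+\beta/2)^2}{\Gamma(1+\beta)\Gamma(1-\beta/2)^2}
=\sum_{k=3,5,\ldots}\frac{\eta(k)}k\beta^k,
\end{equation}
where $\eta(k)=(1-2^{1-k})\zeta(k)$. We always make this choice. The common trace $\tau^\alpha$ vanishes for $t\le t_0+\beta\log2$, and beyond this point it is the inverse of
\begin{equation}\label{model}
t=t_0+\tau+\beta\log\left(1+e^{-2\tau/\beta}\right).
\end{equation}
The right side increases with $\beta$. So for $t\ge0$,
\begin{equation}\label{order}
0\le\tau^\alpha\le\tau^\rho\le t\qquad\text{whenever }\rho\le\alpha .
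\end{equation}

\section{The Energy of a Strip and Its Variations}\label{sec:energy}

We consider continuous functions $\tau$ on $\mathbb R$ which vanish for $t\le0$, are $O(t)$ as $t\downarrow0$, and differ from an affine function $\epsilon t+c_0$ by an exponentially small term as $t\to\infty$. Denote by $\hat\tau$ the unitary sine transform of $\tau-\epsilon t$ on $(0,\infty)$. The constant $c_0$ contributes $\sqrt{2/\pi}\,c_0/\omega$ to it.

A \emph{pair} $\tau=(\tau_L,\tau_R)$ consists of two such functions with the same $\epsilon$ and $c_0$. It is \emph{admissible} if $\epsilon=1$ and both entries are nonnegative. A single function stands for the pair with two equal entries. Put $\tau_\pm=(\tau_L\pm\tau_R)/2$, and let $\tau_{(m)}$ be $\tau_+$ for odd $m$ and $\tau_-$ for even $m$.

For $\alpha=\pi\beta\in(0,\pi)$ and $m\ge1$ set
\[
\lambda_m=\frac m\beta,\qquad p_m=\frac1{\lambda_m^2-1},\qquad w_m=\frac{4\lambda_mp_m}\alpha=\frac{4m}{\pi(m^2-\beta^2)},
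\]
\[
a_m(\tau)=\sqrt{w_m}\int_0^\infty e^{-\lambda_mt}\tau_{(m)}\,dt,\qquad
b_m(\tau)=\sqrt{w_m}\int_0^\infty\lambda_mt\,e^{-\lambda_mt}\tau_{(m)}\,dt .
\]

\begin{defn}
The \emph{energy} of a pair is $\E_\alpha(\tau)=D_\alpha(\tau)+\sum_{m\ge1}a_m(\tau)^2$, where
\begin{equation}\label{D}
D_\alpha(\tau)=\int_0^\infty\frac{2\omega}{1+\omega^2}\left(\tanh\frac{\alpha\omega}2\;\hat\tau_+^2+\coth\frac{\alpha\omega}2\;\hat\tau_-^2\right)d\omega .
\end{equation}
\end{defn}

This is a positive definite quadratic form. We use the same symbol, with two arguments, for the symmetric bilinear form associated with a quadratic form. The partial fraction expansions of $\tanh$ and $\coth$ give $D_\alpha=\sum_{m\ge0}D^{(m)}$, where
\begin{equation}\label{Dm}
D^{(0)}=\frac4\alpha\int_0^\infty\frac{\hat\tau_-^2\,d\omega}{1+\omega^2},\qquad
D^{(m)}=\frac8\alpha\int_0^\infty\frac{\omega^2\,\hat\tau_{(m)}^2\,d\omega}{(\omega^2+\lambda_m^2)(1+\omega^2)} .
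\end{equation}
We also need the quantities
\[
y(\tau_L)=\int_0^\infty\frac{\omega^2\hat\tau_L^2}{1+\omega^2}\,d\omega,\qquad
(\G N)(t)=\frac12\int_{\mathbb R}\left(e^{-|t-s|}-e^{-t-s}\right)N(s)\,ds .
\]

\begin{lem}\label{var}
Let $\tau$ be the pair of traces on the walls of a strip of width $\alpha$, in the comb of a balanced polygon or in a symmetric comb. Let $N_L,N_R$ be the outward normal derivatives on these walls. Then, for every pair $\delta$ with $\epsilon=0$,
\begin{align}
\E_\alpha(\tau,\delta)&=\int_0^\infty\left(\delta_L\,\G N_L+\delta_R\,\G N_R\right)dt,\label{va}\\
\partial_\alpha\E_\alpha(\tau)&=y(\tau_L)-\int_{\mathbb R}N_L\,\G N_L\,dt=y(\tau_R)-\int_{\mathbb R}N_R\,\G N_R\,dt.\label{vb}
\end{align}
Here $\partial_\alpha$ is taken with the traces held fixed.
\end{lem}

\begin{proof}
We first treat exponentially decaying pairs, with $N_L,N_R$ taken from the bounded harmonic extension to the strip. Let $\mathcal F$ be the unitary Fourier transform on $\mathbb R$. Let $W$ be the expression \eqref{D} with $|\mathcal F\tau_\pm|^2$ in place of $\hat\tau_\pm^2$, integrated over $\mathbb R$.

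The multiplier $1/(\omega^2+\lambda^2)$ has kernel $e^{-\lambda|t-s|}/2\lambda$ for $\mathcal F$, and kernel $(e^{-\lambda|t-s|}-e^{-\lambda(t+s)})/2\lambda$ for the sine transform. Apply this to \eqref{Dm}, using
\[
\frac{\omega^2}{(\omega^2+\lambda_m^2)(1+\omega^2)}=p_m\left(\frac{\lambda_m^2}{\omega^2+\lambda_m^2}-\frac1{1+\omega^2}\right).
\]
The sum of $4p_m/\alpha$ is $\tan\frac\alpha2$ over odd $m$, and $\frac2\alpha-\cot\frac\alpha2$ over even $m\ge2$. Writing $h_\bullet=\int e^{-t}\tau_\bullet\,dt$, we obtain
\begin{equation}\label{line}
\E_\alpha=W+h_+^2\tan\frac\alpha2-h_-^2\cot\frac\alpha2,\qquad
y(\tau_L)=\int_{\mathbb R}\frac{\omega^2|\mathcal F\tau_L|^2}{1+\omega^2}\,d\omega+\frac{h_L^2}2 .
\end{equation}
Separation of variables in the strip gives
\[
\mathcal FN_{L,R}=\omega\tanh\frac{\alpha\omega}2\,\mathcal F\tau_+\pm\omega\coth\frac{\alpha\omega}2\,\mathcal F\tau_-,\qquad
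\int_{\mathbb R}e^{-t}N_{L,R}\,dt=-h_+\tan\frac\alpha2\pm h_-\cot\frac\alpha2 .
\]
Polarizing \eqref{line} now gives \eqref{va}. Differentiating it gives
\[
\partial_\alpha\E_\alpha=\int_{\mathbb R}\frac{\omega^2|\mathcal F\tau_L|^2-|\mathcal FN_L|^2}{1+\omega^2}\,d\omega+\frac{h_L^2}2+\frac12\left(\int_{\mathbb R}e^{-t}N_L\,dt\right)^2,
\]
and likewise on the other wall. This is \eqref{vb}.

For the traces in the statement, choose a smooth $\phi$ which vanishes for $t\le1$ and equals $t+c_0$ for large $t$. Apply the above to $\tau^r=\tau-(1-e^{-rt})\phi$ and let $r\downarrow0$. The second derivative of $\tau-\tau^r$ tends to zero in $L^2$. Hence $\omega^2(\hat\tau_+-\hat\tau^r_+)$ and the differences of the normal derivatives tend to zero in $L^2$. The Laplace integrals converge, with $(a_m)$ and $(b_m)$ converging in $\ell^2$. This proves \eqref{va} for decaying $\delta$. It also proves \eqref{vb}, in which the sine transforms enter only through
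\[
y(\tau_L)-\partial_\alpha D_\alpha=\int_0^\infty\frac{\omega^2}{1+\omega^2}\left(\tanh\frac{\alpha\omega}2\,\hat\tau_++\coth\frac{\alpha\omega}2\,\hat\tau_-\right)^2d\omega .
\]
Finally, $e^{-rt}\delta\to\delta$ in energy whenever $\epsilon=0$, and $\G N_{L,R}$ are integrable on $(0,\infty)$. This gives \eqref{va} in general.
\end{proof}

We can now translate the two equations \eqref{two}. Write $\tau^{[j]}=(\tau_{j-1},\tau_j)$.

\begin{prop}\label{translate}
If $P$ is balanced, then for every $\rho\in(0,\pi)$,
\begin{equation}\label{VI}
\sum_{j=1}^n\E_{\alpha_j}\left(\tau^{[j]},\,\tau^{[j]}-\tau^\rho\right)\le0 .
\end{equation}
If $P$ is stationary, then $\partial_\alpha\E_\alpha(\tau^{[j]})|_{\alpha=\alpha_j}$ is independent of $j$.
\end{prop}

\begin{proof}
Let $N,N'$ be the outward normal derivatives on the line $\nu=\nu_j$ from the two adjacent strips. Their sum vanishes for $t>T_j$. On the slit they equal $-\chi$ and $-\chi'$, where $\chi\,dt$ and $\chi'dt$ are the images of $d\theta$ on the two monotone branches of $t|_{I_j}$. Balance says that $e^{s}$ and $e^{-s}$ have the same integral against $\chi+\chi'$. Therefore
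\begin{equation}\label{Xi}
\Xi_j(t):=\G(N+N')(t)=\int_t^\infty\sinh(s-t)\,(\chi+\chi')(s)\,ds .
\end{equation}
This function is nonnegative and vanishes for $t\ge T_j$, so $\Xi_j\tau_j=0$. By \eqref{va}, the sum in \eqref{VI} equals $-\sum_j\int\tau^\rho\,\Xi_j\,dt\le0$.

By \eqref{vb} and the symmetry of $\G$, the derivatives for the two adjacent strips differ by
\[
\pm\int(N-N')\,\Xi_j\,dt=\mp\iint_{s>t}\sinh(s-t)\,(\chi-\chi')(t)\,(\chi+\chi')(s)\,ds\,dt .
\]
Given two points of $I_j$, the one with the smaller value of $t$ comes first exactly when it lies on the increasing branch. So the last expression is, up to sign, the second integral in \eqref{two}.
\end{proof}

\begin{prop}\label{sym}
For every admissible pair $\tau$ we have
\begin{equation}\label{cone}
\E_\alpha(\tau^\alpha,\tau-\tau^\alpha)\ge0 .
\end{equation}
Moreover $\E_\alpha(\tau^\alpha)=\alpha t_0$, and $\partial_\alpha\E_\alpha(\tau^\alpha)=\Phi(\alpha):=\frac{d}{d\alpha}(\alpha t_0)$.
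\end{prop}

\begin{proof}
By symmetry, \eqref{va} reads $\E_\alpha(\tau^\alpha,\delta)=\int_0^\infty\delta_+\Xi\,dt$, with $\Xi$ as in \eqref{Xi}. This gives \eqref{cone}. It also gives
\[
\E_\alpha(\tau^\alpha)=\sum_m a_m(\tau^\alpha)a_m(t)-\int_0^\infty t\,\Xi\,dt,
\]
on taking $\delta=\tau^\alpha-t$. Next take $\delta=te^{-rt}$ and let $r\downarrow0$. Only the constant term $-t_0$ of $\tau^\alpha$ contributes to the limit of $D_\alpha(\tau^\alpha,te^{-rt})$. The substitution $\omega=rx$ shows that this limit is
\[
-\alpha t_0\cdot\frac2\pi\int_0^\infty\frac{2x^2\,dx}{(1+x^2)^2}=-\alpha t_0 .
\]
Thus $\int_0^\infty t\,\Xi\,dt=\sum a_m(\tau^\alpha)a_m(t)-\alpha t_0$, and so $\E_\alpha(\tau^\alpha)=\alpha t_0$.

By \eqref{cone}, the differentiable function $\alpha'\mapsto\E_{\alpha'}(\tau^\alpha)-\E_{\alpha'}(\tau^{\alpha'})$ is nonnegative. It vanishes at $\alpha'=\alpha$, so its derivative vanishes there.
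\end{proof}

\section{Comparison with the Symmetric Comb}\label{sec:compare}

By \eqref{t0}, $\Phi$ is positive and strictly increasing. The aim of this section is the following statement about a single strip.

\begin{prop}\label{key}
Let $\alpha,\rho\in(0,2\pi/3]$, and let $\tau$ be an admissible pair with $\E_\alpha(\tau,\tau-\tau^\rho)\le0$. If $\alpha>\rho$, then $\partial_\alpha\E_\alpha(\tau)>\Phi(\rho)$. If $\alpha<\rho$, then $\partial_\alpha\E_\alpha(\tau)<\Phi(\rho)$.
\end{prop}

The mode $m=1$ carries most of the energy of $\tau^\alpha$. We keep it exactly and estimate the others. Put
\[
A=a_1(\tau^\alpha),\qquad \mu=\frac{b_1(\tau^\alpha)}A,\qquad p=p_1,\qquad\kappa=p+\mu,\qquad\ell=3+\frac{26}{15}p .
\]
For $\alpha\le2\pi/3$ we have $p\le4/5$, $p_2\le1/8$, and $p_m\le0.052$ for $m\ge3$. The next lemma is proved in the Appendix.

\begin{lem}\label{num}
For $0<\alpha\le2\pi/3$ the following hold.
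\begin{enumerate}
\item[(i)] $2.386\le\mu\le2.578$ and $\E_\alpha(\tau^\alpha)\le1.41A^2$.
\item[(ii)] $a_1(t)^2\le2.38A^2$ and $\sum_{m\ge3}a_m(t)^2\le0.0078A^2$.
\item[(iii)] $4\le\frac{d\log A^2}{d\log\alpha}\le4+0.8p$ and $\frac{d\log\Phi}{d\log\alpha}\ge\ell$.
\item[(iv)] $y(\tau^\alpha)\le0.3\,\Phi(\alpha)$.
\end{enumerate}
\end{lem}

\subsection{Expansion around the Symmetric Trace}

Since $\alpha\partial_\alpha a_m=p_ma_m+b_m$, the form $\St=\alpha\partial_\alpha\E_\alpha$ is
\[
\St=\alpha\partial_\alpha D_\alpha+2\sum_{m\ge1}a_m(p_ma_m+b_m).
\]
The operator $\alpha\partial_\alpha$ multiplies the two weights in \eqref{D} by $\pm\alpha\omega/\sinh\alpha\omega$. Thus $\alpha\partial_\alpha D_\alpha$ lies between $0$ and $D_\alpha$ on symmetric pairs, and between $-D_\alpha$ and $0$ on antisymmetric pairs. On symmetric pairs we separate the first mode by writing
\[
\E_\alpha=a_1^2+\U,\qquad \St=2a_1(pa_1+b_1)+\T .
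\]
Note that $\T\ge0$ on nonnegative functions.

In the estimates at a fixed $\alpha$ we divide linear forms by $A$ and quadratic forms by $A^2$. Then $\U(\tau^\alpha)\le0.41$. By \eqref{order},
\begin{equation}\label{high}
0\le a_m(\tau^\alpha)\le a_m(t),\qquad0\le b_m(\tau^\alpha)\le2a_m(t).
\end{equation}
With Lemma \ref{num}(ii), this shows that $s:=\St(\tau^\alpha)=\alpha\Phi(\alpha)/A^2$ satisfies
\begin{equation}\label{s}
2\kappa\le s\le2\kappa+0.45,\qquad 4.772\le2\kappa\le6.756 .
\end{equation}

Let $\tau$ be admissible and $\delta=\tau-\tau^\alpha$. Let $\delta^{\rm o}=(\delta_-,-\delta_-)$ be its antisymmetric part, and put
\[
a=a_1(\delta),\qquad b=b_1(\delta),\qquad d^2=\U(\delta_+),\qquad o^2=\E_\alpha(\delta^{\rm o}).
\]
The sine transform of $\lambda te^{-\lambda t}$ is $\sqrt{2/\pi}\;2\lambda^2\omega/(\omega^2+\lambda^2)^2$. So the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
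b_m(\delta)^2\le D^{(m)}(\delta)\,\frac{w_m\alpha\lambda_m^4}\pi\int_0^\infty\frac{(1+\omega^2)\,d\omega}{(\omega^2+\lambda_m^2)^3}
=\left(\tfrac14+p_m\right)D^{(m)}(\delta).
\end{equation}
In particular $|b|\le kd$, where $k=\sqrt{1/4+p}$. Squaring shows that $k\le0.58(1+p)$ and $k\le0.55+0.65p$. The first of these bounds yields
\begin{equation}\label{ratios}
p\le0.252\,\kappa,\qquad k\le0.328\,\kappa,\qquad0.72+k\le0.554\,\kappa .
\end{equation}

\begin{lem}\label{forms}
For real $x$ put $Q(x)=2px^2+2xb+\T(\delta_+)$. Then
\begin{gather}
-\tfrac12(d^2+x^2)\le Q(x)\le\min\left\{\tfrac52(d^2+x^2),\ (1.27+\tfrac p2)(d^2+2x^2)\right\},\qquad|\St(\delta^{\rm o})|\le\tfrac54o^2,\label{quad}\\
|\T(\tau^\alpha,\delta_+)|\le0.72\,d,\qquad\left|(\T-\tfrac52\U)(\tau^\alpha,\delta_+)\right|\le1.67\,d.\label{lin}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{CS}, we have $2|x\,b_m(\delta)|\le\xi D^{(m)}(\delta)+\xi'x^2$ whenever $\xi,\xi'>0$ and $\xi\xi'\ge\frac14+p_m$. Use this with $x=a_m(\delta)$ for $m\ge2$, and make the following choices of $(\xi,\xi')$.
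\begin{itemize}
\item For the lower bound on $Q$, take $(\frac12,\frac12+2p_m)$ for all odd $m$.
\item For the upper bounds on $Q$, take $(0.27,1.27-2p_m)$ for odd $m\ge3$. For $m=1$ take $(\frac32,\frac52-2p)$ and $(0.27+\frac p2,2.54-p)$, respectively.
\item For even $m$, take $(\frac14,\frac54+2p_m)$ for the lower bound and $(\frac54,\frac54-2p_m)$ for the upper bound.
\end{itemize}
Summing over $m$ and using the bounds on $\alpha\partial_\alpha D_\alpha$ gives \eqref{quad}.

For \eqref{lin}, let $X^2=D_\alpha(\delta_+)$ and $Y^2=d^2-X^2$. We have $D_\alpha(\tau^\alpha)\le0.641^2$ and $\sum_{m\ge3}a_m(t)^2\le0.089^2$, and also $\frac14+p_m\le0.55^2$ for $m\ge3$. By \eqref{high} and \eqref{CS}, the two expressions are at most
\[
(0.641+0.55\cdot0.089)X+2.11\cdot0.089\,Y,\qquad(2.5\cdot0.641+0.55\cdot0.089)X+2.5\cdot0.089\,Y .
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

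Now define
\begin{align}
F(x)&=2(1+x)\big(p(1+x)+\mu+b\big)+\T(\tau_+)+\St(\delta^{\rm o})\label{F1}\\
&=s+2\big[(2p+\mu)x+b+\T(\tau^\alpha,\delta_+)\big]+Q(x)+\St(\delta^{\rm o}).\label{F2}
\end{align}
Then $\St(\tau)=F(a)$. Since $\tau_+\ge0$, we have $a\ge-1$ and $\mu+b\ge0$. So $F$ is nondecreasing on $[-1,\infty)$.

\subsection{The Gap between Two Symmetric Combs}

Fix $\rho\in(0,2\pi/3]$. In unnormalized terms, define $g\ge0$ and $R\ge1$ by
\[
g^2=\frac{\E_\alpha(\tau^\rho)-\E_\alpha(\tau^\alpha)}{A(\alpha)^2},\qquad
R=\max\left\{\frac{\Phi(\alpha)}{\Phi(\rho)},\frac{\Phi(\rho)}{\Phi(\alpha)}\right\}.
\]

\begin{lem}\label{gap}
If $\rho<\alpha\le2\pi/3$, then $\log R\ge\frac43g+0.15g^2$ and $g\le1.35$. If $\alpha<\rho$, then $R\ge(1+g)^{4/3}$ and $g^2\le sR\min\{0.086R^{1/3},\,0.3\}$.
\end{lem}

\begin{proof}
Take $\tau=\tau^\rho$ above. Then $g^2=2\E_\alpha(\tau^\alpha,\delta)+d^2+a^2$, and the first term is nonnegative by \eqref{cone}. By \eqref{lin}, the bracket in \eqref{F2} at $x=a$ differs from $\frac52\E_\alpha(\tau^\alpha,\delta)$ by at most
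\[
(1.67+k)d+\left|2p+\mu-\tfrac52\right||a|\le g\sqrt{(2.22+0.65p)^2+(2p+0.12)^2}\le(2.25+1.3p)g=\tfrac34\ell g .
\]
Together with \eqref{quad}, this gives
\[
-\tfrac32\ell g-\tfrac12g^2\le\St(\tau^\rho)-s\le\tfrac32\ell g+\tfrac52g^2 .
\]
Now let $\alpha$ vary. By Proposition \ref{sym},
\[
\frac{d(g^2)}{d\log\alpha}=\St(\tau^\rho)-s-g^2\,\frac{d\log A^2}{d\log\alpha}.
\]
Put $\Lambda=\left|\int_\rho^\alpha\ell\,d\log\alpha\right|$, so that $\log R\ge\Lambda$ by Lemma \ref{num}(iii). The same lemma and the bound $\ell\le4.39$ show that, wherever $g>0$,
\[
\frac{dg}{d\Lambda}\le\frac34-0.17g\quad(\alpha>\rho),\qquad\frac{dg}{d\Lambda}\le\frac34(1+g)\quad(\alpha<\rho).
\]
Since $g=0$ at $\alpha=\rho$, integration gives the two lower bounds for $R$.

For the bounds on $g$ we use unnormalized forms. On symmetric pairs, $D_\alpha$ increases with $\alpha$, while $D_\alpha/\alpha$ decreases and is at most $y$. If $\alpha>\rho$, then
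\[
D_\alpha(\tau^\rho)\le\frac\alpha\rho D_\rho(\tau^\rho)\le0.41\frac\alpha\rho A(\rho)^2\le0.41A(\alpha)^2 .
\]
Also $\sum a_m(\tau^\rho)^2\le2.39A(\alpha)^2$, by \eqref{order} and Lemma \ref{num}(ii). Hence $g^2\le0.41+2.39-1<1.35^2$.

If $\alpha<\rho$, then $0\le a_m(\tau^\rho)\le a_m(\tau^\alpha)$. Therefore
\[
A(\alpha)^2g^2\le D_\alpha(\tau^\rho)\le\min\{D_\rho(\tau^\rho),\,\alpha y(\tau^\rho)\}\le\Phi(\rho)\min\{0.086\rho,\,0.3\alpha\},
\]
by Lemma \ref{num}(i),(iv) and \eqref{s} at the angle $\rho$. It remains to note that $\rho/\alpha\le R^{1/3}$, because $\ell\ge3$.
\end{proof}

We are ready to prove Proposition \ref{key}. Its hypothesis can be written as
\[
\E_\alpha(\tau)+\E_\alpha(\tau-\tau^\rho)\le\E_\alpha(\tau^\rho).
\]
By \eqref{cone}, $\E_\alpha(\tau)\ge\E_\alpha(\tau^\alpha)+d^2+a^2+o^2$. Let $x=\min\{a,0\}$ if $\alpha>\rho$, and $x=\max\{a,0\}$ if $\alpha<\rho$. By \eqref{order}, $|a_1(\tau-\tau^\rho)|\ge|x|$, and so $\E_\alpha(\tau-\tau^\rho)\ge x^2+o^2$. Thus
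\begin{equation}\label{ball}
d^2+2x^2+2o^2\le g^2 .
\end{equation}
By \eqref{ratios} and \eqref{lin}, the bracket in \eqref{F2} has absolute value at most $\kappa(1.252|x|+0.554d)\le1.05\kappa g$. Using \eqref{quad} and \eqref{ball} we conclude that
\begin{equation}\label{near}
-2\kappa\left(1.05g+0.131g^2\right)\le F(x)-s\le2\kappa\left(1.05g+0.27g^2\right).
\end{equation}

\subsection{Case I: $\alpha>\rho$}

Here $\St(\tau)\ge F(x)$, and we must show that $F(x)/s>1/R$. If $g=0$, this follows from \eqref{near}, since $R>1$.

Suppose that $0<g\le1/4$. By \eqref{near} and Lemma \ref{gap},
\[
F(x)/s\ge1-1.05g-0.131g^2>e^{-4g/3}\ge1/R .
\]
For the middle inequality, the difference of the two sides is concave and vanishes at $0$, and at $1/4$ the sides are $0.729\ldots$ and $0.716\ldots$.

Suppose that $1/4\le g\le1.35$, and put $\gamma^2=d^2+2x^2$. By \eqref{cone}, $a+\U(\tau^\alpha,\delta_+)\ge0$. Hence $|x|\le\sqrt{0.41}\,d$, which gives $|x|\le0.475\gamma$. By \eqref{ratios}, $p|x|+|b|\le0.375\kappa\gamma$. We insert these bounds in \eqref{F1}, and use $\T(\tau_+)\ge0$ and \eqref{ball}, to get
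\[
\frac{F(x)}{2\kappa}\ge(1-0.475\gamma)(1-0.375\gamma)-0.131(g^2-\gamma^2).
\]
The right side decreases in $\gamma$ on $[0,1.35]$, so we may replace $\gamma$ by $g$. Since $2\kappa/s\ge0.9$,
\[
F(x)/s\ge0.9(1-0.475g)(1-0.375g)>e^{-4g/3-0.15g^2}\ge1/R .
\]
For the middle inequality, the logarithm of the ratio of the two sides is concave, because $0.475^2+0.375^2>0.3$. So it suffices to check the endpoints. At $g=1/4$ the sides are $0.718\ldots$ and $0.709\ldots$. At $g=1.35$ they are $0.159\ldots$ and $0.125\ldots$.

\subsection{Case II: $\alpha<\rho$}

Here $\St(\tau)\le F(x)$, and we must show that $F(x)/s<R$. Again this is clear if $g=0$.

Suppose that $g>0$ and $R\le4.5$. Then $g\le2.1$ by Lemma \ref{gap}, and
\[
F(x)/s\le1+1.05g+0.27g^2<(1+g)^{4/3}\le R .
\]
Indeed, $(1+g)^{4/3}-1-1.05g-0.27g^2$ is concave, vanishes at $0$, and exceeds $0.12$ at $2.1$.

Suppose that $R\ge4.5$, and put $z=2\kappa g^2/s$. By \eqref{near}, \eqref{s} and Lemma \ref{gap},
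\[
F(x)/s\le1+1.05\sqrt z+0.27z,\qquad z\le\min\{0.582R^{4/3},\,2.03R\}.
\]
The first bound for $z$ gives a bound for $F(x)/(sR)$ which is convex in $\log R$. It is less than $0.97$ at $R=4.5$ and less than $0.8$ at $R=40$. For $R\ge40$, the second bound for $z$ gives $F(x)/(sR)<0.82$. This completes the proof of Proposition \ref{key}. \qed

\section{Classification of Stationary Polygons}\label{sec:proof}

It remains to choose the threshold angle.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{angles}, all $\alpha_j\le2\pi/3$. Let $S$ be the common value of the derivatives in Proposition \ref{translate}. Choose $\rho\in[\min\alpha_j,\max\alpha_j]$ so that $\Phi(\rho)$ is as close to $S$ as possible. Since $\Phi$ is continuous and increasing, $S\le\Phi(\rho)$ if some $\alpha_j>\rho$, and $S\ge\Phi(\rho)$ if some $\alpha_j<\rho$.

By Proposition \ref{key}, every term of \eqref{VI} with $\alpha_j\ne\rho$ is therefore strictly positive. By \eqref{cone}, a term with $\alpha_j=\rho$ is at least $\E_\rho(\tau^{[j]}-\tau^\rho)\ge0$. Since the sum is nonpositive, $\alpha_j=\rho$ and $\tau_j=\tau^\rho$ for all $j$.

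A harmonic function of linear growth in a strip is determined by its traces. Hence the densities $\chi+\chi'$ are the same on all slits, and so are the side lengths $\int e^t(\chi+\chi')\,dt$. Thus $P$ has equal angles and equal sides.
\end{proof}

\begin{proof}[Proof of Corollary \ref{radius}]
Rescale so that $c=1$. Let $h$ map the unit disc onto the interior of $P$, with $h(0)=x_0$ and
\[
h'(z)=C^{-1}\prod_j\left(1-ze^{-i\theta_j}\right)^{-\beta_j},\qquad C>0 .
\]
Define $f'$ and $t+i\nu$ from the same $C,\theta_j,\beta_j$ by \eqref{Z}. On the unit circle $zh'(z)=e^{-t+i\nu}$. So the hypothesis is \eqref{two} with $t$ replaced by $-t$, which is \eqref{two} itself.

The first equation in \eqref{two} says that $\int f'dz$ and $\int h'dz$ agree on every arc $I_j$. Thus $f$ is single valued and maps the circle homeomorphically, preserving orientation, onto a translate of $\partial P$. By the argument principle, $f$ is the exterior map of that translate. Hence $P$ is stationary, and so it is regular. The points $e^{i\theta_j}$ are then equally spaced, and $h(0)$ is the center.
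\end{proof}

\section{Discussions}

We have seen that capacity at fixed area has exactly one critical point among convex $n$-gons, up to rigid motions. The two halves of the critical point equations play different roles. Balance gives the variational inequality \eqref{VI}, and the first moments make the derivative of the energy the same in all strips. After that the comparison is made one strip at a time, which is why no constant depends on $n$.

Let us end with two questions that our method does not answer. First, the inequality of \cite{SZ} also covers nonconvex polygons, and one would like to know whether a nonconvex polygon can be stationary. At a reflex vertex the map \eqref{Z} is no longer univalent, so there is no comb. Second, one can ask for the same classification for the first Dirichlet eigenvalue. Lemma \ref{var} relies on the conformal invariance of the Laplace equation, and we do not know what should replace it there.

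\appendix
\section{Explicit Bounds for the Symmetric Comb}

In this Appendix we prove Lemma \ref{num}. Put $x=\beta^2\le4/9$, so that $p=x/(1-x)$, and put
\[
q=\frac{t_0}\beta=\sum_{j\ge1}q_jx^j,\qquad q_j=\frac{\eta(2j+1)}{2j+1}.
\]
The numbers $\eta(k)$ increase with $k$ and lie in $(1-2^{-k},1)$. Hence the $q_j$ decrease, and $0.6\le2jq_j\le1$. The first four are $0.300514$, $0.194424$, $0.141799$ and $0.110899$, to six places. At $\beta=2/3$, the closed form in \eqref{t0} gives $t_0=0.12752\ldots$ and $q<0.1913$.

\medskip\noindent\emph{Proof of (i).}
Integrate by parts in $a_1$ and $b_1$, and use $\lambda_1t=q+\log(2\cosh(\tau/\beta))$. We have $\int_0^\infty\operatorname{sech}v\,dv=\frac\pi2$ and $\int_0^\infty\operatorname{sech}v\,\log\cosh v\,dv=\frac\pi2\log2$. Therefore
\begin{equation}\label{A}
A^2=\frac\pi4\,\frac{\beta^4e^{-2q}}{1-\beta^2},\qquad\mu=1+2\log2+q,\qquad\frac{\E_\alpha(\tau^\alpha)}{A^2}=\frac{4qe^{2q}}p .
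\end{equation}
This gives the bounds for $\mu$. Since $q$ is convex in $x$, we have $2q\le0.861x$. Also
\[
\frac qp=q_1-\sum_{j\ge1}(q_j-q_{j+1})x^j\le\Pi(x):=0.30052-0.106x-0.0526x^2-0.0308x^3 .
\]
On $[0,4/9]$ we have $\Pi\ge0.24$ and $\Pi'\ge-0.172$. So $4\Pi(x)e^{0.861x}$ is increasing, and its value at $4/9$ is $1.409\ldots$.

\medskip\noindent\emph{Proof of (ii).}
For even $m$ we have $a_m(t)=0$, and for odd $m$,
\[
\frac{a_m(t)^2}{A^2}=\frac{16}{\pi^2}\,\frac{(1-x)e^{2q}}{m^3(m^2-x)} .
\]
For $m=1$ this is less than $2.38$. For $m\ge3$ we use $m^2-x\ge\frac{77}{81}m^2$ and $(1-x)e^{2q}\le1$, the latter because $2q_j\le1/j$. The sum of $m^{-5}$ over odd $m\ge3$ is less than $0.00453$, and the claim follows.

\medskip\noindent\emph{Proof of (iii).}
By \eqref{A},
\[
\frac{d\log A^2}{d\log\alpha}=4+2p-2\sum_j2jq_jx^j\in[4,\,4+0.8p].
\]
Next, $\Phi=\sum c_k\beta^k$ over odd $k\ge3$, where $c_k=(1+1/k)\eta(k)\ge1$. Thus
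\[
\psi:=\frac{(1-x)\Phi}{\beta^3}=c_3-\sum_k(c_k-c_{k+2})\beta^{k-1}\ge1 .
\]
We have $(k-1)(c_k-c_{k+2})\le\frac{2(k-1)}{k(k+2)}\le\frac4{15}$, so $\beta\,d\psi/d\beta\ge-\frac4{15}p$. Hence $d\log\Phi/d\log\alpha\ge3+2p-\frac4{15}p=\ell$.

\medskip\noindent\emph{Proof of (iv).}
By \eqref{model} and the identity $\int_0^1\log^2(1+v)\,dv/v=\zeta(3)/4$,
\[
J:=\int_0^\infty(\tau^\alpha-t+t_0)^2dt=\frac{\zeta(3)\beta^3}8+\frac{t_0^3}3\le0.506\,t_0,
\]
where we used $\zeta(3)\beta^3/4\le t_0\le0.128$. The form $y$ is at most the squared $L^2$ norm, and its defining integral equals $1$ for the constant function $1$. The triangle inequality gives $y(\tau^\alpha)\le(\sqrt J+t_0)^2\le1.15\,t_0$. Finally, $\Phi\ge4t_0$ by \eqref{t0}. \qed

\end{document}
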